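# Long-term investment under general Gaussian memory: a spectral formula and one strategy for all criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue and Nakano solved long-term investment problems in a market driven by independent two-parameter Gaussian noises, under restrictions on the memory parameters and on risk aversion. We treat multivariate Gaussian noise with stationary increments, assuming only a finite log-optimal growth rate and a mild condition at frequency zero. Long memory and singular spectrum are allowed. We express the optimal growth rate of power utility and the optimal outperformance and shortfall exponents in terms of the spectral measure. A single strategy attains all of them, for all risk aversions and benchmarks at once. Finally, beyond the Inoue–Nakano bound on risk aversion, no linear strategy attains the optimal rate as a limit.

## 1. Introduction

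The bond and the $n$ stocks satisfy
$$dS_0=r(t)S_0\,dt,\quad S_0(0)=1,\qquad dS_i=S_i\Big(\mu_i(t)\,dt+\sum_j\sigma_{ij}(t)\,dY_j\Big).$$
The coefficients are continuous and deterministic, and $\sigma(t)$ is invertible. The noise $Y$ is a continuous centred Gaussian process with stationary increments and $Y_0=0$. Let $(\mathcal F_t)$ be its augmented filtration, and put
$$\lambda=\sigma^{-1}(\mu-r\mathbf 1),\qquad Z_t=\int_0^t\lambda\,du+Y_t .$$
A *strategy* is a progressively measurable process $\pi$ of portfolio proportions with $\int_0^T|\pi|^2dt<\infty$ a.s. for all $T$. With $\theta=\sigma^\top\pi$, its wealth is
$$X^\pi_T=x_0S_0(T)V_T^\pi,\qquad V_T^\pi=\exp\Big(\int_0^T\theta\cdot dZ-\frac12\int_0^T|\theta|^2dt\Big).$$
Section 4 shows that these integrals are well defined under our assumptions.

For $\alpha<1$, $\alpha\ne0$, put
$$\Gamma_T(\pi,\alpha)=\frac1{\alpha T}\log E[(X_T^\pi)^\alpha].$$
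The problems are to maximize $\Gamma_T$ for fixed $T$ and as $T\to\infty$, to maximize the exponential rate of $P(X_T^\pi\ge e^{cT})$, and to minimize that of $P(X^\pi_T<e^{cT})$.

### Previous results

Inoue and Nakano [1] take independent components
$$Y_j(t)=W_j(t)-\int_0^t\!\int_{-\infty}^u p_je^{-(p_j+q_j)(u-v)}dW_j(v)\,du,\qquad q_j>0,\ p_j>-q_j.\tag{1}$$
Their main result, Theorem 3.4, gives the optimal long-run rate and an optimal linear feedback strategy $\hat\pi$. It assumes that all $p_j\ge0$ and that $\alpha>\alpha^*$, where
$$\alpha^*=\max_{j:\,p_j>2q_j}\Big(-3-\frac{8q_j}{p_j-2q_j}\Big),\qquad\max\emptyset=-\infty .$$
For outperformance of benchmarks above the log-optimal rate, they obtain a nearly optimal sequence of strategies. Their sequel [2] extends these results within the same two-parameter model. I know only its abstract, so I claim no priority for the passage to $p_j<0$ in Corollary 2.

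There is an extensive theory for markets with a finite-dimensional Markov factor, where the rates come from Riccati or ergodic Bellman equations.

- Bielecki and Pliska [3] treat power utility, Pham [4] outperformance, and Hata, Nagai and Sheu [5] shortfall.
- Guasoni and Robertson [6] give conditions for optimality of the stationary policy and show that it can fail.
- Puhalskii and Stutzer [7] and Puhalskii [8] treat general diffusion factors under a nondegeneracy condition. The paper [8] removes Pham's steepness hypothesis.

The portfolios in these papers depend on $\alpha$ or $c$.

For non-Markov models, Chau and Rásonyi [9] obtain perturbation results for power utility. Dolinsky [10] uses Szegő's theorem to find high-frequency limits for discretely traded fractional Brownian motion. In [11] he treats long-run exponential utility for an Ornstein–Uhlenbeck price observed with delay.

### What is new

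1. We give explicit rates for all three long-run problems for a general matrix spectral measure. No Markov structure, independence, boundedness or steepness is assumed.
2. One strategy attains all these rates as true limits. In model (1), this removes the restriction $\alpha>\alpha^*$ and replaces the nearly optimal sequence by an optimal strategy.
3. We show that $\alpha^*$ is the exact threshold for the whole class of linear strategies, including time-dependent and path-dependent ones.

Several classical ideas enter the proofs: Gaussian equivalence [12], the Berezin–Lieb convexity proof of Szegő-type theorems, the Neyman–Pearson approach to hedging [13], the testing exponents of Hoeffding and Han–Kobayashi [14], the role of extreme eigenvalues in Gaussian large deviations [15], and Cover's mixing of portfolios [16].

## 2. Results

The spectral measure $m$ of $Y$ is the positive semidefinite matrix measure, with $\int(1+\omega^2)^{-1}\operatorname{tr}m(d\omega)<\infty$, such that for step functions $u:[0,T]\to\mathbb C^n$,
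$$E\Big|\int_0^Tu^\top dY\Big|^2=\frac1{2\pi}\int\hat u(\omega)^*m(d\omega)\hat u(\omega)=:\langle u,C_Tu\rangle,\qquad \hat u(\omega)=\int_0^Te^{-i\omega t}u(t)\,dt.\tag{2}$$
Write $m=f\,d\omega+m_{\rm sing}$. Brownian motion has $f=I$ and $m_{\rm sing}=0$. Put $h(x)=x-1-\log x$ and
$$\mathcal H(m)=\frac1{2\pi}\Big(\int_{\mathbb R}\operatorname{tr}h(f)\,d\omega+\operatorname{tr}m_{\rm sing}(\mathbb R)\Big).$$

We make three assumptions.

**(A1)** For some $\bar r\in\mathbb R$ and $\bar\lambda\in\mathbb R^n$, we have $T^{-1}\int_0^Tr\,dt\to\bar r$ and $T^{-1}\int_0^T|\lambda-\bar\lambda|^2dt\to0$.

**(A2)** $\mathcal H(m)<\infty$.

**(A3)** If $\bar\lambda\neq0$, there are a subspace $\mathcal S\subset\mathbb R^n$ and a symmetric operator $\Sigma\ge0$ on $\mathcal S$ such that
$$\lim_{T\to\infty}\frac{\operatorname{Var}(v\cdot Y_T)}T=v\cdot\Sigma v\quad(v\in\mathcal S),\qquad\lim_{\omega\to0}(I+f(\omega))^{-1}=(I+\Sigma)^{-1}\oplus0 .$$
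If $\bar\lambda=0$, nothing is required and we set $\mathcal S=\{0\}$.

Among noises locally equivalent to Brownian motion, (A2) is necessary and sufficient for a finite log-optimal growth rate (Remark 6). Condition (A3) holds with $\mathcal S=\mathbb R^n$ and $\Sigma=f(0)$ if $m$ has a continuous density near $0$. It holds with $\mathcal S=\{0\}$ if $f(\omega)^{-1}\to0$ as $\omega\to0$, which is the long-memory case. It also holds for independent blocks of these two types.

Let $M=\operatorname{ess\,sup}\|f\|$ if $m_{\rm sing}=0$, and $M=\infty$ otherwise. We shall see that $M\ge1$. Put $\alpha_c=1/M\in[0,1]$. With $\beta=\alpha/(\alpha-1)$, define for $x>0$, $\alpha x<1$,
$$h_\alpha(x)=\int_1^x\frac{(u-1)\,du}{u(1-\alpha u)}=\frac1\beta\log(1-\beta+\beta x)-\log x=h(x)-\frac{h(1-\beta+\beta x)}\beta.\tag{3}$$
For $\alpha<\alpha_c$, $\alpha\neq0$, let $G_\alpha=(I-\alpha\Sigma)^{-1}\oplus0$ and
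$$\boxed{\,J(\alpha)=\bar r+\frac12\,\bar\lambda\cdot G_\alpha\bar\lambda+\frac1{4\pi}\int_{\mathbb R}\operatorname{tr}h_\alpha(f(\omega))\,d\omega .\,}\tag{4}$$
Finally, let $c_0=\bar r+\frac12|\Pi\bar\lambda|^2$, where $\Pi$ is the orthogonal projection onto $\ker\Sigma\subset\mathcal S$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) For $T>0$ and $\alpha<1$, $\alpha\ne0$, the value $D_T(\alpha)=\sup_\pi\alpha^{-1}\log E[(V^\pi_T)^\alpha]$ is finite if and only if $\alpha\|C_T\|<1$. In that case*
$$D_T(\alpha)=\tfrac12\operatorname{tr}h_\alpha(C_T)+\tfrac12\langle\lambda,(I-\alpha C_T)^{-1}\lambda\rangle .$$

*Moreover, there is one strategy $\pi^*$, independent of $\alpha$, $c$ and $T$, whose wealth $X^*$ has the following properties.*

*(b) For every $\alpha<\alpha_c$, $\alpha\ne0$,*
$$\lim_{T\to\infty}\Gamma_T(\pi^*,\alpha)=\lim_{T\to\infty}\,\sup_\pi\Gamma_T(\pi,\alpha)=J(\alpha).$$
*For $\alpha_c<\alpha<1$, we have $E[(X_T^*)^\alpha]=\infty$ for all large $T$.*

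*(c) For every $c\in\mathbb R$,*
$$\lim_{T\to\infty}\frac1T\log P(X_T^*\ge e^{cT})=\lim_{T\to\infty}\frac1T\log\sup_\pi P(X_T^\pi\ge e^{cT})=-\sup_{0<\alpha<\alpha_c}\alpha\,(c-J(\alpha)).$$
*The right side is read as $0$ when $\alpha_c=0$.*

*(d) For every $c\neq c_0$,*
$$\lim_{T\to\infty}\frac1T\log P(X_T^*<e^{cT})=\lim_{T\to\infty}\frac1T\log\inf_\pi P(X_T^\pi<e^{cT})=-\sup_{\alpha<0}\alpha\,(c-J(\alpha)).$$
*This is finite for $c>c_0$ and equals $-\infty$ for $c<c_0$.*

The competing strategies may depend on $T$. So $\pi^*$ is optimal whether the long-run problems are posed with $\limsup$, as in [1], or with $\liminf$. The boundary values $\alpha=\alpha_c$ and $c=c_0$ are not covered. At $\alpha_c$, the rate is in general not determined by $m,\bar r,\bar\lambda$ (Remark 9).

**Example: long memory.** Let $n=1$ and let $Y=W+B^H$ be mixed fractional Brownian motion [17] with $3/4<H<1$. Then $f=1+\kappa_H|\omega|^{-1/\rho}$, where $\rho=1/(2H-1)\in(1,2)$ and $\kappa_H=\Gamma(2H+1)\sin\pi H$. Substitution and integration by parts give
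$$\int_{\mathbb R}h(1+\kappa|\omega|^{-1/\rho})\,d\omega=2\kappa^\rho\int_0^\infty\frac{y^{1-\rho}}{1+y}\,dy=\frac{2\pi\kappa^\rho}{|\sin\pi\rho|}.$$
Thus (A2) and (A3) hold, $\alpha_c=0$, and by (3),
$$J(\alpha)=\bar r+\frac{\kappa_H^\rho\,(1-\beta^{\rho-1})}{2|\sin\pi\rho|}\qquad(\alpha<0).$$
This does not depend on the risk premium $\bar\lambda$. By (c), $\pi^*$ beats every exponential benchmark with probability $e^{-o(T)}$.

**Corollary 2.** *Consider model (1) under (A1), with any $p_j>-q_j$, and put $b_j=p_j+q_j$. Theorem 1 holds with $\alpha_c=\min(1,\min_jb_j^2/q_j^2)$, $c_0=\bar r$ and*
$$J(\alpha)=\bar r+\frac12\sum_{j=1}^n\Big(\frac{b_j^2\bar\lambda_j^2}{b_j^2-\alpha q_j^2}+\frac{p_j(K_j-q_j)}{K_j+b_j}\Big),\qquad K_j=\sqrt{\frac{b_j^2-\alpha q_j^2}{1-\alpha}} .$$
*The finite-horizon value is finite if and only if*
$$T<\frac2{\nu_j}\arctan\frac{b_j}{\nu_j},\qquad\nu_j=\sqrt{\frac{\alpha q_j^2-b_j^2}{1-\alpha}},$$
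*for every $j$ with $\alpha q_j^2>b_j^2$.*

In particular, the extension to all $\alpha<1$ discussed in [1, Remark 2.6] is impossible when some $p_j<0$.

In model (1), let $B$ be the innovation Brownian motion of $Y$. Call a strategy *linear* if
$$\theta_t=\theta^0(t)+\int_0^t\kappa(t,u)\,dB_u,$$
where the vector $\theta^0$ and the matrix kernel $\kappa$ are deterministic and locally square integrable. All strategies constructed in [1] are linear.

**Theorem 3.** *Take the assumptions of [1, Theorem 3.4], namely model (1), $p_j\geq0$, (A1) and $\lambda(t)\to\bar\lambda$, but let $\alpha<\alpha^*$. There is $\delta>0$ such that every linear strategy $\pi$ satisfies one of the following:*

- *$E[(X_T^\pi)^\alpha]=\infty$ for arbitrarily large $T$;*
- *$\limsup_{T\to\infty}\Gamma_T(\pi,\alpha)\le J(\alpha)-\delta$.*

*For the Inoue–Nakano strategy $\hat\pi$, the expectation is infinite for all large $T$.*

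## 3. Spectral asymptotics

The first lemma is a Szegő-type theorem. We include a proof because $m$ may be unbounded or singular, and $C_T-I$ need not be trace class.

**Lemma 4.** *Suppose $\mathcal H(m)<\infty$. Then (2) defines a bounded operator $C_T$ on $L^2([0,T];\mathbb C^n)$. It has an orthonormal eigenbasis with positive eigenvalues, and*
$$\operatorname{tr}h(C_T)\le T\mathcal H(m),\qquad T^{-1}\operatorname{tr}h(C_T)\to\mathcal H(m),\qquad\|C_T\|\uparrow M\ge1 .$$

*Proof. Upper bound.* The matrix measure $\nu=h(f)\,d\omega+m_{\rm sing}$ is finite. Since $x\le2h(x)+2$, we have $m\le2I\,d\omega+2\nu$. Also $|\hat u|^2\le T\|u\|^2$. Hence $C_T$ is bounded.

For a unit vector $u$, the functional $g\mapsto(2\pi)^{-1}\int\hat u^*g(f)\hat u\,d\omega$ is integration against a probability measure. Jensen's inequality and the bound $h(x+y)\le h(x)+y$ for $y\ge0$ give
$$h(\langle u,C_Tu\rangle)\le\frac1{2\pi}\int\hat u^*\,d\nu\,\hat u .$$
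For an orthonormal family $(u_i)$, Bessel's inequality gives $\sum_i\hat u_i(\omega)\hat u_i(\omega)^*\le TI$. Therefore
$$\sum_ih(\langle u_i,C_Tu_i\rangle)\le T\mathcal H(m).$$
By Weyl's criterion, the essential spectrum of $C_T$ is $\{1\}$. So $C_T-I$ is compact and $\|C_T\|\ge1$. Taking $(u_i)$ to be an eigenbasis gives $\operatorname{tr}h(C_T)\le T\mathcal H(m)$. It also excludes the eigenvalue $0$, since $h(0)=\infty$.

*Lower bound.* Let $F_T(\omega)=(2\pi T)^{-1}|\int_0^Te^{i\omega t}dt|^2$ be the Fejér kernel and put $f_T=F_T*m$. By the Fejér–Lebesgue theorem, $f_T\to f$ a.e. For $u=T^{-1/2}e^{i\omega t}v$ we have
$$\langle u,C_Tu\rangle=v^*f_T(\omega)v.\tag{5}$$
Take the frequencies $\omega+2\pi k/T$, $k\in\mathbb Z$, and at each let $v$ run through an orthonormal eigenbasis of $f_T$. The resulting functions $u$ are orthonormal. By Jensen's inequality,
$$\operatorname{tr}h(C_T)\ge\sum_k\operatorname{tr}h\big(f_T(\omega+2\pi k/T)\big).$$
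Averaging over $\omega\in[0,2\pi/T]$ gives $T^{-1}\operatorname{tr}h(C_T)\ge(2\pi)^{-1}\int\operatorname{tr}h(f_T)\,d\omega$.

Let $U$ be an open set of finite Lebesgue measure carrying $m_{\rm sing}$. For $\omega'\in U$ we have $\int_UF_T(\omega-\omega')\,d\omega\to1$. Fatou's lemma gives
$$\liminf_{T\to\infty}\int_U\operatorname{tr}f_T\,d\omega\ge\operatorname{tr}m_{\rm sing}(\mathbb R).\tag{6}$$
Use $h(x)\ge(1-\varepsilon)x+\log\varepsilon$ on $U$ and Fatou's lemma on $U^c$. This yields
$$\liminf_{T\to\infty}\int\operatorname{tr}h(f_T)\ge\int_{U^c}\operatorname{tr}h(f)+(1-\varepsilon)\operatorname{tr}m_{\rm sing}(\mathbb R)+n|U|\log\varepsilon .$$
Let $U$ decrease to a null set, and then let $\varepsilon\downarrow0$.

*The norm.* By (2), $\|C_T\|$ is nondecreasing and at most $M$. By (5), it is at least $\sup_\omega\|f_T(\omega)\|$. The convergence $f_T\to f$ a.e., together with (6) for small $U$, shows that its limit is $M$. ∎

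**Lemma 5.** *For $\alpha<\alpha_c$, $\alpha\ne0$,*
$$\frac1T\operatorname{tr}h_\alpha(C_T)\to\frac1{2\pi}\int\operatorname{tr}h_\alpha(f)\,d\omega,\qquad\frac1T\langle\lambda,(I-\alpha C_T)^{-1}\lambda\rangle\to\bar\lambda\cdot G_\alpha\bar\lambda .$$

*Proof.* The operator $(1-\beta)I+\beta C_T=(I-\alpha C_T)/(1-\alpha)$ corresponds through (2) to the positive measure $m'=(1-\beta)I\,d\omega+\beta m$.

If $\alpha<0$, then $0<\beta<1$, and $\mathcal H(m')\le\beta\mathcal H(m)$ by convexity. If $0<\alpha<\alpha_c$, then $m_{\rm sing}=0$ and $h(1-\beta+\beta x)\le\text{const}\cdot h(x)$ on $(0,M]$. So Lemma 4 applies to $m'$ in both cases. By (3), the first limit is $\mathcal H(m)-\mathcal H(m')/\beta$. The singular parts cancel, leaving the stated integral.

For the second limit, put $A=I-\alpha C_T$. Since $\|A^{-1}\|$ is bounded in $T$, (A1) lets us replace $\lambda$ by the constant function $\bar\lambda$. We may assume $\bar\lambda\neq0$. Now
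$$\langle\bar\lambda,A^{-1}\bar\lambda\rangle=\sup_w\big(2\operatorname{Re}\langle\bar\lambda,w\rangle-\langle w,Aw\rangle\big).$$
Take the constant function $w=G_\alpha\bar\lambda\in\mathcal S$. The first condition in (A3) gives the lower bound $T\,\bar\lambda\cdot G_\alpha\bar\lambda+o(T)$.

For the upper bound, $-\alpha m_{\rm sing}\ge0$ implies $\langle w,Aw\rangle\ge(2\pi)^{-1}\int\hat w^*(I-\alpha f)\hat w\,d\omega$. Plancherel's theorem and pointwise maximization over $\hat w(\omega)$ give
$$T^{-1}\langle\bar\lambda,A^{-1}\bar\lambda\rangle\le\int F_T(\omega)\,\bar\lambda^\top(I-\alpha f(\omega))^{-1}\bar\lambda\,d\omega .$$
The bounded matrix $(I-\alpha f)^{-1}$ is the continuous function $y/(y-\alpha(1-y))$ of $y=(I+f)^{-1}$. By (A3), it tends to $G_\alpha$ as $\omega\to0$. Since $F_T$ is an approximate identity, the right side tends to $\bar\lambda\cdot G_\alpha\bar\lambda$. ∎

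## 4. The finite horizon

Fix $T$. Let $(e_i)$ be a real orthonormal eigenbasis of $C_T$, with eigenvalues $\gamma_i$. Choose the signs so that $d_i=\langle\lambda,e_i\rangle\ge0$. The variables $\zeta_i=\int_0^Te_i\cdot dZ$ generate $\mathcal F_T$ up to null sets. Under $P$ they are independent with laws $N(d_i,\gamma_i)$.

By Lemma 4, $\gamma_i>0$ and $\sum(\gamma_i-1)^2<\infty$. Also $\sum d_i^2<\infty$. Kakutani's theorem gives a measure $Q\sim P$ on $\mathcal F_T$ under which the $\zeta_i$ are independent standard normals. Thus $Z$ is a $Q$-Brownian motion on $[0,T]$. These measures are consistent in $T$, and we denote them all by $Q$. In particular, $Y$ is a semimartingale with Brownian quadratic variation.

Every $V^\pi$ is a positive $Q$-local martingale, so $E_QV_T^\pi\le1$. Conversely, by martingale representation, every strictly positive $Q$-martingale starting at $1$ equals $V^\pi$ for some strategy $\pi$.

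*Proof of Theorem 1(a).* Let $L=L_T=dP/dQ$ on $\mathcal F_T$ and put $s=1/(1-\alpha)$, so that $\alpha s=s-1$. For $V=V_T^\pi$, Hölder's inequality gives
$$E V^\alpha=E_Q[LV^\alpha]\le(E_QL^s)^{1-\alpha}\quad(\alpha>0),$$
$$E_QL^s=E_Q[(LV^\alpha)^sV^{1-s}]\le(EV^\alpha)^s\quad(\alpha<0).$$
If $E_QL^s<\infty$, equality holds for $V^\circ=L^s/E_QL^s$. If $E_QL^s=\infty$, the payoffs proportional to $(L\wedge N)^s$ satisfy $EV^\alpha\ge(E_Q(L\wedge N)^s)^{1-\alpha}\to\infty$. Hence
$$D_T(\alpha)=\frac{\psi_T(s)}{s-1},\qquad\psi_T(s)=\log E_QL_T^s .\tag{7}$$

The density $L$ is the product of the coordinate densities $L^{(i)}$. A Gaussian integral gives
$$\frac{\log E_Q(L^{(i)})^s}{s-1}=\frac12h_\alpha(\gamma_i)+\frac{d_i^2}{2(1-\alpha\gamma_i)}\tag{8}$$
if $\alpha\gamma_i<1$, and $+\infty$ otherwise. The partial products are conditional expectations of $L$ and converge to it a.s. and in $L^1(Q)$. Their $s$-th moments therefore converge to $E_QL^s$; for $s>1$ use Jensen's inequality and Fatou's lemma. Summing (8) proves (a), because $\|C_T\|$ is an eigenvalue whenever it exceeds $1$. ∎

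We shall use the tilted measure $dR=V^\circ dQ$. Under $R$, the $\zeta_i$ are independent Gaussians with
$$\text{mean }\frac{d_i}{1-\alpha\gamma_i},\qquad\text{variance }\frac{(1-\alpha)\gamma_i}{1-\alpha\gamma_i}.\tag{9}$$

Put $D=J-\bar r$ and $\Lambda(\alpha)=\alpha D(\alpha)$. Part (a) and Lemma 5 give
$$D_T(\alpha)/T\to D(\alpha)\qquad(\alpha<\alpha_c,\ \alpha\neq0).\tag{10}$$
We need three properties on the intervals $(-\infty,0)$ and $(0,\alpha_c)$.

- By (3) and (4), $D$ is nonnegative, nondecreasing and bounded near $0$. For $\alpha<0$ we have $0\le h_\alpha\le h$, so dominated convergence gives $D(-\infty)=a_0:=c_0-\bar r$.
- $D$ is $C^1$. Indeed, $\partial_\alpha h_\alpha(x)=\int_1^x(u-1)(1-\alpha u)^{-2}du$ is at most a constant times $h(x)$ on the spectrum of $f$, locally uniformly in $\alpha$.
- $\Lambda$ is convex. It is the limit of $T^{-1}(1-\alpha)\psi_T(1/(1-\alpha))$, which is convex because $\psi_T$ is.

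## 5. The two probability exponents

Define
$$N_T(u)=\sup\{P(A):A\in\mathcal F_T,\ Q(A)\le e^{-u}\}.$$
By Markov's inequality under $Q$, every strategy satisfies
$$P(V_T^\pi\ge e^u)\le N_T(u).\tag{11}$$
Put
$$I_+(a)=\sup_{0<\alpha<\alpha_c}(\alpha a-\Lambda(\alpha)),\qquad I_-(a)=\sup_{\alpha<0}(\alpha a-\Lambda(\alpha)),$$
with $I_+=0$ if $\alpha_c=0$. Both functions are nonnegative, and $I_+$ is finite and continuous. The convex function $I_-$ is infinite for $a<a_0$. It is finite, hence continuous, for $a>a_0$.

**Remark 6.** Before computing the rates of $N_T$, we justify the earlier claim about (A2). If $Y$ is locally equivalent to Brownian motion, then $C_T$ is invertible and $C_T-I$ is Hilbert–Schmidt, by the Feldman–Hájek theorem. The coordinates of Section 4 give
$$\sup_\pi E\log V_T^\pi=E\log L_T=\tfrac12\operatorname{tr}h(C_T)+\tfrac12\|\lambda\|^2.$$
The lower bound in Lemma 4 remains valid when $\mathcal H(m)=\infty$. So under (A1) this quantity is $O(T)$ exactly when (A2) holds.

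**Proposition 7.** *As $T\to\infty$,*
$$T^{-1}\log N_T(aT)\to-I_+(a)\quad(a\in\mathbb R),\qquad T^{-1}\log(1-N_T(aT))\to-I_-(a)\quad(a\ne a_0).$$

*Proof. Step 1: upper bounds.* For $0<\alpha<\alpha_c$, Hölder's inequality and (7) give $P(A)\le e^{\alpha D_T(\alpha)}Q(A)^\alpha$. For $\alpha<0$, the event $A=\{V^\circ\ge e^{aT}\}$ satisfies $Q(A)\le e^{-aT}$ and $P(A^c)\le e^{\alpha D_T(\alpha)-\alpha aT}$. By (10), both upper bounds follow. This also settles the second limit for $a<a_0$.

*Step 2: tilting.* Fix $\alpha<\alpha_c$, $\alpha\ne0$, and put $\Theta(\alpha)=\alpha\Lambda'(\alpha)-\Lambda(\alpha)$. Near $s=1/(1-\alpha)$, the functions $\psi_T/T$ converge to the $C^1$ function $\psi(s)=s\Lambda(1-1/s)$. Since $E_RL^t=e^{\psi_T(s+t)-\psi_T(s)}$, Chebyshev's inequality shows that $T^{-1}\log L\to\psi'(s)$ in $R$-probability.

We have $s\psi'-\psi=\Lambda'(\alpha)$ and $(s-1)\psi'-\psi=\Theta(\alpha)$. So there are events $\Omega_T$ with $R(\Omega_T)\to1$ on which, uniformly,
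$$\frac{dR}{dQ}=e^{T\Lambda'(\alpha)+o(T)},\qquad\frac{dR}{dP}=e^{T\Theta(\alpha)+o(T)}.\tag{12}$$

*Step 3: the shortfall lower bound.* Let $a>a_0$. By convexity, $\Lambda'(-\infty)=a_0$, so we can choose $\alpha<0$ with $\Lambda'(\alpha)<a$. By (12), $R(A\cap\Omega_T)\to0$ uniformly over events with $Q(A)\le e^{-aT}$. For these events,
$$P(A^c)\ge P(\Omega_T\setminus A)\ge e^{-T\Theta(\alpha)+o(T)}.$$
Let $\alpha$ increase to $\alpha_a=\sup\{\alpha<0:\Lambda'(\alpha)<a\}$. If $\alpha_a<0$, then $\Theta(\alpha)\to\alpha_aa-\Lambda(\alpha_a)\le I_-(a)$. If $\alpha_a=0$, then $\Theta(\alpha)\to0\le I_-(a)$. This proves the second limit.

*Step 4: outperformance when $M=\infty$.* Fix $M'>1$ and $\tau>a^+$. For large $T$, some eigenvalue satisfies $\gamma_j>M'$. The event $A_T=\{\zeta_j\ge\sqrt{2\tau T}\}$ then has
$$Q(A_T)\le e^{-\tau T},\qquad P(A_T)\ge e^{-\tau T/M'+o(T)}.\tag{13}$$
Letting $M'\to\infty$ gives the rate $0$.

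*Step 5: outperformance when $M<\infty$.* Here $\Lambda'$ may stay bounded as $\alpha\uparrow\alpha_c$, so tilting alone is not enough. We combine it with (13).

Fix $0<M'<M$. Choose $T_0$ and a unit vector $u$ with $\langle u,C_{T_0}u\rangle=M''>M'$. By stationarity, its disjoint translates give $\lfloor T/T_0\rfloor$ orthonormal vectors with the same value of the form. Thus
$$\operatorname{tr}(C_T-M')^+\ge\lfloor T/T_0\rfloor(M''-M').$$
All eigenvalues are at most $M$, so at least a constant times $T$ of them exceed $M'$. Since $\sum d_i^2=O(T)$, we can choose $j=j(T)$ with $M'<\gamma_j\le M$ and $d_j=O(1)$.

Fix $0<\alpha<\alpha_c$. By (8), deleting the coordinate $\zeta_j$ changes $\psi_T$ near $s$ by $O(1)$. Apply Step 2 to the remaining coordinates. It gives events $\Omega_T$, independent of $\zeta_j$ under both $P$ and $Q$, with
$$Q(\Omega_T)\le e^{-T\Lambda'(\alpha)+o(T)},\qquad P(\Omega_T)\ge e^{-T\Theta(\alpha)+o(T)}.$$
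Take $\tau>(a-\Lambda'(\alpha))^+$ in (13). Then $Q(\Omega_T\cap A_T)\le e^{-aT}$ for large $T$. Letting $\tau\downarrow(a-\Lambda'(\alpha))^+$ and $M'\uparrow M$, we obtain
$$\limsup_{T\to\infty}\big(-T^{-1}\log N_T(aT)\big)\le\Theta(\alpha)+\alpha_c\,(a-\Lambda'(\alpha))^+.\tag{14}$$

There are three cases.

- If $a\le\Lambda'(0+)$, let $\alpha\downarrow0$. The right side of (14) tends to $0$.
- If $\Lambda'(0+)<a<\Lambda'(\alpha_c-)$, choose $\alpha$ with $\Lambda'(\alpha)=a$. The right side equals $\alpha a-\Lambda(\alpha)$.
- If $a\ge\Lambda'(\alpha_c-)$, the right side equals $\alpha a-\Lambda(\alpha)+(\alpha_c-\alpha)(a-\Lambda'(\alpha))$. The last term vanishes as $\alpha\uparrow\alpha_c$.

In each case the left side of (14) is at most $I_+(a)$. ∎

## 6. The universal strategy

The measure $Q$ is atomless on $\mathcal F_k$. By the Neyman–Pearson lemma, for integers $k\ge1$ and $j\ge0$ there are events $A_{k,j}\in\mathcal F_k$ with
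$$Q(A_{k,j})=e^{-j},\qquad P(A_{k,j})=N_k(j).$$
They are upper level sets of $L_k$, with ties split if necessary. Put $w_j=1/((j+1)(j+2))$, so that $\sum_{j\ge0}w_j=1$, and define
$$V_t^*=\sum_{k\ge1}\sum_{j\ge0}w_{k-1}w_j\,e^j\,Q(A_{k,j}\mid\mathcal F_t).\tag{15}$$
This is a $Q$-martingale on every finite interval, and $V_0^*=1$. The terms with $j=0$ give $V^*\ge1/2$. By martingale representation, $V^*=1+\int\phi\cdot dZ$. We set
$$\pi^*=(\sigma^\top)^{-1}\phi/V^*.$$
Then $V^{\pi^*}=V^*$. In words, $\pi^*$ replicates a fixed basket of digital options on the log-optimal portfolio and keeps each payout in the bond.

The next lemma says that $\pi^*$ almost stochastically dominates every strategy.

**Lemma 8.** *For each $\varepsilon\in(0,1)$ there is $b_\varepsilon>0$ such that, for all integers $k\geq 1$, all $T\ge k$ and all $u\in\mathbb R$,*
$$P\big(V_T^*\ge b_\varepsilon(k+1)^{-2}e^{(1-\varepsilon)u}\big)\ge N_k(u).\tag{16}$$

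*Proof.* For $u<0$, use $V^*\ge1/2$ and take $b_\varepsilon\le1/2$. For $u\ge0$, let $j=\lfloor u\rfloor$. Then $P(A_{k,j})\ge N_k(u)$, and on $A_{k,j}$,
$$V_T^*\ge w_{k-1}w_je^j\ge\frac{e^{u-1}}{(k+1)^2(u+2)^2}.$$
Finally, $e^{\varepsilon u-1}(u+2)^{-2}$ has a positive lower bound on $u\ge0$. ∎

*Proof of Theorem 1(b).* Let $k=\lfloor T\rfloor$. By (11) and (16), $V^*_T$ stochastically dominates $b_\varepsilon(k+1)^{-2}(V_k^\pi)^{1-\varepsilon}$ for every $\pi$. Since $y^\alpha/\alpha$ is increasing in $y$,
$$(1-\varepsilon)D_k\big((1-\varepsilon)\alpha\big)+\log\frac{b_\varepsilon}{(k+1)^2}\le\frac1\alpha\log E[(V_T^*)^\alpha]\le D_T(\alpha).$$
For $\alpha<\alpha_c$, divide by $T$, use (10), and let $\varepsilon\downarrow0$. The bond contributes $\bar r$.

For $\alpha>\alpha_c$, choose $\varepsilon$ with $(1-\varepsilon)\alpha>\alpha_c$. By (a) and Lemma 4, the left side is infinite for large $k$. ∎

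*Proof of Theorem 1(c) and (d).* Put $a=c-\bar r$. The event $\{X_T^\pi\ge e^{cT}\}$ is $\{V_T^\pi\ge e^{aT+o(T)}\}$, where the $o(T)$ term is deterministic and does not depend on $\pi$. Given $\delta>0$, choose $\varepsilon$ with $(1-\varepsilon)(a+\delta)>a$. For large $T$ and $k=\lfloor T\rfloor$, (11) and (16) give
$$N_k((a+\delta)k)\le P(X^*_T\ge e^{cT})\le\sup_\pi P(X_T^\pi\ge e^{cT})\le N_T((a-\delta)T).$$
Apply Proposition 7 to these inequalities and to their complements, and let $\delta\downarrow0$. ∎

## 7. The Inoue–Nakano model

*Proof of Corollary 2.* By (1), $m_{\rm sing}=0$ and $f$ is diagonal with entries
$$f_j(\omega)=\Big|1-\frac{p_j}{b_j+i\omega}\Big|^2=\frac{\omega^2+q_j^2}{\omega^2+b_j^2}.$$
So (A2) and (A3) hold, $\Sigma=\operatorname{diag}(q_j^2/b_j^2)$, and $\alpha_c$ and $c_0$ are as stated.

Drop the index $j$. We have $1-\beta+\beta f=(\omega^2+K^2)/(\omega^2+b^2)$ and $K^2-b^2=\beta(q^2-b^2)$. Using $\int_{\mathbb R}\log\frac{\omega^2+y^2}{\omega^2+b^2}\,d\omega=2\pi(y-b)$ for $y\geq0$, we get
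$$\frac1{2\pi}\int h_\alpha(f)\,d\omega=\frac{K-b}\beta+p=\frac{p(K-q)}{K+b}.$$
This gives the formula for $J$.

The corresponding block of $C_T$ is $I+(q^2-b^2)\mathcal G$, where $\mathcal G$ has kernel $e^{-b|t-u|}/(2b)$. This is the Green operator of $-\partial_t^2+b^2$ with boundary conditions $y'(0)=by(0)$ and $y'(T)=-by(T)$. Its top eigenfunction is $\cos(\nu(t-T/2))$, where $\nu\in(0,\pi/T)$ solves $\nu\tan(\nu T/2)=b$.

The block therefore has norm $(\nu^2+q^2)/(\nu^2+b^2)$ if $q>b$, and norm $1$ otherwise. The condition in Theorem 1(a) is automatic unless $\alpha q_j^2>b_j^2$. In that case it reads $\nu>\nu_j$, which is the stated bound on $T$. ∎

**Remark 9.** Take $n=1$, $p<0$ and $\alpha=\alpha_c$. Then $A=I-\alpha C_T$ has symbol $(1-\alpha)\omega^2/(\omega^2+b^2)$.

If $\lambda\equiv0$, then Lemma 4 and (3) give $D_T(\alpha)=O(T)$. If $\lambda(t)=(1+t)^{-1/4}$, then $\langle1,A1\rangle$ is bounded, so
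$$2D_T(\alpha)\ge\langle\lambda,1\rangle^2/\langle1,A1\rangle\ge\text{const}\cdot T^{3/2}.$$
Both choices have $\bar\lambda=0$. So no formula in $m,\bar r,\bar\lambda$ can cover $\alpha=\alpha_c$.

*Proof of Theorem 3.* Relabel so that component $1$ attains the maximum defining $\alpha^*$, and write $p,q,b,K$ for its parameters. Then $q<K<b$ and
$$b^2+\alpha(K^2-q^2)=K^2.\tag{17}$$
The condition $\alpha<\alpha^*$ reads $|\alpha|(p-2q)>3p+2q$, which is equivalent to $K<p/2$. Put $\chi=-b-\alpha(K-q)$. By (17),
$$\chi-K=\frac{(b+K)(p-2K)}{K+q}>0.\tag{18}$$

We use three facts from [1].

- By [1, (1.6)–(1.11)], $dY=dB-\xi\,dt$, where $\xi_j(t)=\int_0^te^{-b_j(t-u)}l_j(u)\,dB_j(u)$ and $l_j(u)\to p_j$. Moreover, $\xi$ is a Wiener integral of $Y$ with a locally bounded deterministic kernel.
- By [1, Theorem 2.3 and Proposition 3.1(iii)], which hold for all $\alpha<0$, the optimal strategy $\theta^\circ$ for horizon $T$ is linear. Up to a deterministic term, its first component is $-(1-\beta+l_1(t)R_1(t;T))\xi_1(t)$. Here $R_1(t;T)\to\bar R_1$ uniformly on $[T/3,2T/3]$, and $p^2\bar R_1=K-q-(1-\beta)p$.
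- By [1, (3.14)], $\hat\pi$ has the same form with $p\bar R_1$ in place of $l_1R_1$.

Consequently, uniformly on $T/3\le u\le t\le2T/3$, the kernel entry $\kappa^\circ_{11}(t,u)$ of $\theta^\circ$ approaches
$$\kappa_\infty(t,u)=-(K-q)e^{-b(t-u)}.$$

*Step 1: a kernel close to $\kappa_\infty$ forces an infinite moment.* Fix a linear strategy, a horizon $\tau$ and a real function $w\in L^2[0,\tau]$. Let $P^N$ be the Girsanov measure that gives $B_1$ the drift $Nw$. Jensen's inequality gives
$$\log E[V_\tau^\alpha]\ge\alpha E^N\log V_\tau-\tfrac12N^2\|w\|^2 .$$
The right side is a quadratic polynomial in $N$. Put
$$g(t)=\int_0^t\kappa_{11}(t,u)w(u)\,du,\qquad y(t)=\int_0^te^{-b(t-u)}l_1(u)w(u)\,du.$$
The coefficient of $N^2$ is at least
$$\Phi=\int_0^\tau\Big(\alpha g\,(w-y)-\frac\alpha2g^2-\frac12w^2\Big)dt,$$
because $\alpha<0$ makes the contributions of the other components of $\theta$ nonnegative. So $\Phi>0$ implies $E[V_\tau^\alpha]=\infty$.

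By (18), we can fix $\Delta>0$ with $K\coth(K\Delta)<\chi$. On the window $[\tau-\Delta,\tau]$ put
$$z(t)=\sinh K(t-\tau+\Delta),\qquad w=z'+bz,$$
and put $w=0$ before the window.

Suppose for the moment that $\kappa_{11}=\kappa_\infty$ and $l_1=p$ on the window. Then $g=-(K-q)z$ and $y=pz$. Using (17),
$$\Phi=\int_{\tau-\Delta}^\tau\Big(\chi zz'-\tfrac12(z'^2+K^2z^2)\Big)dt=\tfrac12\sinh^2(K\Delta)\,\big(\chi-K\coth K\Delta\big)>0 .$$

Let $\|\cdot\|_\tau$ be the $L^2$ norm on the triangle $\tau-\Delta\le u\le t\le\tau$. The quantity $\Phi$ is continuous in $\kappa_{11}$ for this norm and in $l_1$ for the supremum norm on the window. It is also invariant under translation of the window. Hence there are $\eta>0$ and $\tau_0$, independent of the strategy, such that
$$\tau\ge\tau_0\ \text{ and }\ \|\kappa_{11}-\kappa_\infty\|_\tau<2\eta\quad\Longrightarrow\quad E[V_\tau^\alpha]=\infty .\tag{19}$$
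This applies to $\hat\pi$ for all large $\tau$, which proves the last assertion of the theorem.

*Step 2: a kernel far from $\kappa_\infty$ loses growth.* Suppose $E[V_\tau^\alpha]<\infty$ for all large $\tau$. Let $R$ be the tilted measure for horizon $T$. Its density $dR/dP$ is proportional to $(V^\circ)^\alpha$, so
$$E[V_T^\alpha]=e^{\alpha D_T(\alpha)}E_R[(V_T/V^\circ)^\alpha].$$
Under $R$, the process $Z-\int\theta^\circ dt$ is a Brownian motion. By (9), $\theta-\theta^\circ$ is square integrable for $dt\otimes R$. Jensen's inequality and $\alpha<0$ therefore give
$$\frac1\alpha\log E[V_T^\alpha]\le D_T(\alpha)+E_R\log\frac{V_T}{V^\circ}=D_T(\alpha)-\frac12E_R\int_0^T|\theta-\theta^\circ|^2dt.\tag{20}$$

Since all $p_j\ge0$, we have $C_T\le I$. So the variances in (9) are at least $\gamma_i$. Every affine functional of $Z$ thus has at least as much variance under $R$ as under $P$. It follows that
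$$E_R\int_0^T|\theta-\theta^\circ|^2dt\ge\int_0^T\!\!\int_0^t|\kappa_{11}-\kappa_{11}^\circ|^2\,du\,dt .$$
The interval $[T/3,2T/3]$ contains $\lfloor T/(3\Delta)\rfloor$ windows with disjoint interiors. For large $T$, each contributes at least $\eta^2$, by (19) and the convergence of $\kappa^\circ_{11}$ to $\kappa_\infty$. Now (10) and (20) prove the theorem with $\delta=\eta^2/(6\Delta)$. ∎
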